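\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{{\rm e}}
\def\tr{{\rm tr}\,}
\def\cS{{\cal S}}

\begin{center}
{\large\bf The Logarithmic Correction to the Entropy of ${\cal N}=4$
Yang--Mills Theory and the Cardy--Verlinde Formula}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

\noindent The number of states of free ${\cal N}=4$ Yang--Mills theory on the three--sphere with energy $\epsilon N^2$ is determined, with vanishing relative error at large $N$, for every $\epsilon\neq 3/8$. The correction to the planar entropy $\cS_0$ is proved to be $-\frac1{24}\ln\cS_0$ for $\epsilon>3/8$ and to contain no logarithm for $\epsilon<3/8$. Thermal fluctuations alone would give $-\frac12\ln\cS_0$. The complete logarithmic term in the Cardy--Verlinde formula of this theory follows. For the dual black hole at strong coupling, the logarithm is found to cancel under stated assumptions on the one--loop determinant. In either case the correction redshifts as radiation on the brane and causes no bounce.

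\section{Introduction}

The AdS/CFT correspondence identifies the entropy of a black hole in anti--de Sitter (AdS) space with that of a conformal field theory (CFT) on the boundary \cite{adscft}. Verlinde observed that this entropy takes the form of the two--dimensional Cardy formula when it is written in terms of the energy and the Casimir energy \cite{EV}. For a brane moving in the black hole background, the Cardy--Verlinde (CV) formula coincides with the Friedmann equation at horizon crossing \cite{SV}.

The leading entropy, $\cS_0$, is expected to receive a correction of the form
\be
\label{gamma}
\cS=\cS_0-\gamma\ln\cS_0+O(1)\ .
\ee
Gaussian fluctuations of the energy contribute $\gamma=1/2$ \cite{DMB}. Lidsey, Nojiri, Odintsov and Ogushi used this value to correct the CV formula and the Friedmann equation \cite{LNOO}, and their method was extended to other backgrounds \cite{follow}. In a theory with $N$ colours, however, this value is complete only if the canonical partition function has no power of $N$ in its prefactor.

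Complete coefficients are known in several other settings. They have been computed at one loop for asymptotically flat black holes \cite{Sen} and derived rigorously for sparse two--dimensional CFTs \cite{MZ}. In ${\cal N}=4$ Yang--Mills theory they are known for supersymmetric states \cite{index,David}. There the whole prefactor of the index is a factor $N$ due to the centre of the gauge group, whose bulk origin is explained in \cite{AW,CE}.

The CV formula concerns generic, non--supersymmetric states, and less is known about these. At zero coupling their partition function is a unitary matrix integral \cite{Sundborg,AMMPV}. Liu studied the $1/N$ corrections after truncating its action to one term \cite{Liu}. For two free matrices, Berenstein and Yan argued that the Hagedorn growth persists until the typical Young diagram has $N$ rows \cite{BY}. O'Connor and Ramgoolam recently treated both sides of this point by saddle--point methods, and listed rigorous control of the saddle and of its subleading corrections as a problem for future work \cite{OR}.

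In this paper we solve that problem for free ${\cal N}=4$ Yang--Mills theory, without truncation. Let $\Omega_N(\Delta)$ be the number of gauge--invariant states with energy $\Delta\in\frac12\mathbb Z$ above the vacuum on the unit three--sphere, for gauge group $U(N)$ or $SU(N)$. We prove that if $\epsilon$ is fixed and $\Delta=\epsilon N^2+O(1)$, then
\be
\label{main}
\ln\Omega_N(\Delta)=
\begin{cases}
\cS_0+c(\epsilon)+o(1)\ , & 0<\epsilon<3/8\ ,\\[2pt]
\cS_0-\frac1{12}\ln N+c(\epsilon)+o(1)\ , & \epsilon>3/8\ ,
\end{cases}
\ee
where $\cS_0\propto N^2$ is the planar entropy and $c(\epsilon)$ is finite and independent of $N$. Thus $\gamma=0$ or $\gamma=1/24$. To our knowledge, this is the first complete microscopic determination of $\gamma$ for the non--supersymmetric states of a four--dimensional gauge theory at energies of order $N^2$.

The saddle point is analysed in Section 2 and Eq.~(\ref{main}) is proved in Section 3. The corrected CV formula is obtained in Section 4, where we also consider strong coupling; that part rests on assumptions which are stated there. The brane cosmology is treated in Section 5, and Section 6 contains a discussion.

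\section{The Saddle Point of the Free Gauge Theory}

Set $y=\e^{-\beta/2}$. The theory has $d_m=2(m^2-1)$ adjoint oscillators of energy $m/2$, which are bosonic for even $m$ and fermionic for odd $m$. Its $U(N)$ partition function is \cite{Sundborg,AMMPV}
\be
\label{Z}
Z_N(\beta)=\sum_\Delta\Omega_N(\Delta)\e^{-\beta\Delta}
=\int dU\,\exp\sum_{n\ge1}\frac{z_n}{n}\,|\tr U^n|^2\ ,
\ee
where $dU$ is the normalized Haar measure and
\be
z_n=z\big((-1)^{n+1}y^n\big)\ ,\qquad
z(y)=\sum_{m\ge2}d_my^m=\frac{2y^2(3-y)}{(1-y)^3}\ .
\ee
The Hagedorn point, $z_1=1$, lies at $y_H=\e^{-\beta_H/2}=2-\sqrt3$. We fix any $\beta<\beta_H$, so that $z_1>1$. Our aim in this section is to show that the dominant saddle is unique up to rotation, occupies a single arc, and has no other flat direction.

We begin with bounds on the couplings. The function
\[
(\beta/2)^3z(\e^{-\beta/2})
=2\big(3\e^{-\beta/4}-\e^{-3\beta/4}\big)
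\left(\frac{\beta/4}{\sinh(\beta/4)}\right)^3
\]
decreases with $\beta$. Moreover, $y>1/4$ and $y^2(1-y)^3\le108/3125$. Hence
\be
\label{b1}
0<z_n\le z(y^n)\le\frac{z_1}{n^3}\ ,\qquad
\frac{z_2}{z_1}=\frac{y^2(1-y)^3(3+y^2)}{(3-y)(1+y^2)^3}<\frac{0.089}{3-y}\ ,
\ee
and consequently
\be
\label{b2}
\sum_{n\ge2}nz_n<\Big(0.09+\zeta(2)-\frac54\Big)z_1<\frac{z_1}2\ .
\ee
If $z_1<4$, then $y<0.41$, and for $n\ge3$ we have
\[
\frac{z_n}{z_1}\le\frac{3y^4(1-y)^3}{(3-y)(1-y^3)^3}\,y^{2n-6}
<0.0084\,(0.17)^{n-3}\ .
\]
The numbers $M_n=(2n^3+n)/3$ satisfy $M_2=6$, $M_3=19$ and $M_{n+1}/M_n\le44/19$ for $n\ge3$. Summing a geometric series gives
\be
\label{b3}
\sum_{n\ge2}M_nz_n<(0.21+0.27)z_1<\frac{z_1}2\qquad(z_1<4)\ .
\ee

For a real measure $\nu$ on the circle, write $\nu_n=\int\e^{in\theta}d\nu$ and define
\be
I_0(\nu)=\sum_{n\ge1}\frac{|\nu_n|^2}n\ ,\quad
I(\nu)=\sum_{n\ge1}\frac{1-z_n}n|\nu_n|^2\ ,\quad
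w(\theta)=\sum_{n\ge1}\frac{z_n}n\cos n\theta\ .
\ee
The associated bilinear forms will be written with two arguments. The eigenvalue distribution of a Haar unitary satisfies a large deviation principle with speed $N^2$ and rate $I_0$ \cite{HP}. By Varadhan's lemma, $N^{-2}\ln Z_N\to f(\beta)=-\min I$, where the minimum is over probability measures. The trial density $(1+\cos\theta)/2\pi$ gives
\be
\label{flow}
f\ge(z_1-1)/4>0\ .
\ee
Let $\mu$ be any minimizer, rotated so that $\rho\equiv\mu_1\ge0$. It is the equilibrium measure in its own mean field, so \cite{ST}
\be
\label{EL}
\Phi(\theta)\equiv\int\Big[\ln\Big|2\sin\frac{\theta-\theta'}2\Big|
+w(\theta-\theta')\Big]d\mu(\theta')\le f\ ,
\ee
with equality on the support of $\mu$.

To locate the support, we note from Eq.~(\ref{b2}) that
\[
z_1(1-\cos\theta)\le w(0)-w(\theta)\le\tfrac32z_1(1-\cos\theta)\ .
\]
The Gross--Witten--Wadia distribution with coupling $g>1$ has first moment $1-1/(2g)$ and $I_0=\frac12\ln g+\frac14$ \cite{GWW}. Taking it as a trial measure with $g=3z_1$, we find $f\ge w(0)-\frac34-\frac12\ln(3z_1)$. On the other hand, Jensen's inequality gives
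\[
\Phi(\theta)\le w(0)-\frac Y2+\frac12\ln\frac Y{z_1}\ ,\qquad
Y=2z_1(1-\rho\cos\theta)\ .
\]
If $\Phi(\theta)=f$, then $Y-\ln Y\le\frac32+\ln3<4-\ln4$, and so $Y<4$. That is,
\be
\label{arc}
\Phi(\theta)=f\quad\Longrightarrow\quad\rho\cos\theta>1-\frac2{z_1}\ .
\ee

We next prove uniqueness. Call $\nu$ \emph{admissible} if it has zero total mass, finite $I_0$, and real $\nu_1$. The difference of two minimizers, rotated as above, is admissible. There are two cases.

\begin{itemize}
\item $z_1\ge20$: By Eq.~(\ref{arc}), all minimizers lie in the interior of the arc $J=\{\cos\theta\ge1-2/z_1\}$. Parametrize $J$ by $x=2\tan(\theta/2)=x_0\cos\phi$, where $x_0^2=4/(z_1-1)$. A measure of zero mass on $J$ has
\[
I_0(\nu)=-\iint\ln|x-x'|\,d\nu\,d\nu
=\sum_{j\ge1}\frac2j\Big(\int\cos j\phi\,d\nu\Big)^2\ .
\]
Expand a function $h(x)$ in the $\cos j\phi$. The Cauchy--Schwarz inequality, $j\le j^2$ and Parseval's identity give
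\[
\Big(\int h\,d\nu\Big)^2\le I_0(\nu)\,\frac{x_0^2}\pi
\int_0^\pi\sin^2\!\phi\;h'(x_0\cos\phi)^2d\phi\ .
\]
We apply this separately to the even and odd parts of an admissible $\nu$, which are orthogonal for $I_0$. Both $\cos n\theta$ and $\sin n\theta$ have $|h'|\le n$. Both $\cos n\theta$ and $\sin n\theta-n\sin\theta$ have $|h'|\le n^2|x|$. Therefore $|\nu_n|^2\le\min(n^2x_0^2/2,\,n^4x_0^4/8)\,I_0(\nu)$, and Eq.~(\ref{b1}) yields
\be
\label{high}
\sum_n\frac{z_n}n|\nu_n|^2
\le z_1I_0(\nu)\int_0^\infty\min\Big(\frac{x_0^2}{2n^2},\frac{x_0^4}8\Big)dn
=\frac{4z_1\,I_0(\nu)}{(z_1-1)^{3/2}}\ .
\ee
The last coefficient is less than $0.97$. Thus $I(\nu)\ge0.03\,I_0(\nu)$, and uniqueness follows from strict convexity.

\item $1<z_1<20$: Here $z_n<0.9$ for $n\ge2$, so the form $P(\nu)=\sum_{n\ge2}(1-z_n)|\nu_n|^2/n$ is non--negative. Eq.~(\ref{flow}) then implies that $\rho\ge1/2$ and that $P(\mu)=r^2(z_1-1)\rho^2$ with $0\le r<1$. For admissible $\nu$ we have $I(\mu,\nu)=P(\mu,\nu)-(z_1-1)\rho\nu_1$. The Cauchy--Schwarz inequality for $P$ gives
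\be
\label{low}
\Big|\sqrt{z_1-1}\;\nu_1+\frac{I(\mu,\nu)}{\rho\sqrt{z_1-1}}\Big|
\le r\sqrt{P(\nu)}\ .
\ee
Suppose that $\mu+\nu$ is another minimizer, the two being ordered so that $\nu_1\ge0$. By Eq.~(\ref{EL}), $I(\mu,\nu)=-\int\Phi\,d\nu\ge0$. Hence $(z_1-1)\nu_1^2\le r^2P(\nu)$, and
\[
0=2I(\mu,\nu)+I(\nu)\ge(1-r^2)P(\nu)\ .
\]
This forces $\nu=0$.
\end{itemize}
In particular, $\mu$ is even in $\theta$.

The shape of $\mu$ follows from a monotonicity criterion familiar in potential theory \cite{ST}. In the variable $s=1-\cos\theta$, Eq.~(\ref{EL}) becomes
\[
2\Phi=\int\ln(2|s-s'|)\,d\mu(s')-Q(s)\ ,\qquad
Q=-2\sum_n\frac{z_n\mu_n}n\cos n\theta\ .
\]
Differentiation gives
\[
(sQ')'=2z_1\rho+2\sum_{n\ge2}z_n\mu_ng_n\ ,\qquad
g_n=\frac d{ds}\Big(s\,\frac{\sin n\theta}{\sin\theta}\Big)
=\frac{\sin n\theta/\sin\theta+n\cos n\theta}{1+\cos\theta}\ .
\]
The Chebyshev polynomial $\sin n\theta/\sin\theta$ is bounded by $n$ and its derivative by $(n^3-n)/3$. Thus $|g_n|\le M_n$, and also $|g_n|\le2n/(1+\cos\theta)$.

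For $z_1<4$, put $s_*=2$. Eq.~(\ref{b3}) and $\rho\ge1/2$ show that $(sQ')'>0$ on $[0,s_*]$. The support does not fill this interval, since $\Phi$ would then be constant and $(1-z_1)\rho$ would vanish. For $z_1\ge4$, let $[0,s_*]$ be the closure of the range allowed by Eq.~(\ref{arc}). On it $\rho(1+\cos\theta)\ge2\rho\cos\theta\ge1$, so Eq.~(\ref{b2}) again gives $(sQ')'>0$. The support does not contain $s_*$.

Let $d\omega_b=ds/\big(\pi\sqrt{s(b-s)}\big)$ on $[0,b]$, with $b\le s_*$, and consider the measure
\be
\label{dens}
\frac1\pi\sqrt{\frac{b-s}s}\;h_b(s)\,ds\ ,\qquad
h_b(s)=\int\frac{sQ'(s)-s'Q'(s')}{s-s'}\,d\omega_b(s')>0\ .
\ee
Its Stieltjes transform is $Q'(s)-\sqrt{(s-b)/s}\,h_b(s)$, so its effective potential is constant on $[0,b]$ and strictly decreasing on $[b,s_*]$. Its mass, $\int sQ'd\omega_b$, increases from zero with $b$. If the mass at $b=s_*$ were at most one, adding a multiple of $\omega_{s_*}$ would give the equilibrium measure in the field $Q$, and this would fill $[0,s_*]$. Since that is excluded, the mass equals one for some $b<s_*$, and Eq.~(\ref{dens}) is then $\mu$.

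It follows that $\mu$ occupies one arc $[-\theta_0,\theta_0]$ with $\theta_0<\pi$. Its density is $\sqrt{\theta_0^2-\theta^2}$ times a positive analytic function. The potential $\Phi$ is continuously differentiable and is strictly less than $f$ off the support.

Finally, we need stability on a slightly larger symmetric arc $A$. For $z_1\ge20$ this is Eq.~(\ref{high}), with $A\subset J$. For $z_1<20$, the Lipschitz constant of $\Phi$ on $A$ tends to zero as $A$ shrinks to the support. Extending $\Phi|_A$ by a constant and using Parseval's identity, we can therefore make $|I(\mu,\nu)|/\sqrt{I_0(\nu)}$ uniformly small for admissible $\nu$ on $A$. Since $I_0\le\nu_1^2+10P$, Eq.~(\ref{low}) then gives $(z_1-1)\nu_1^2\le r'^2P(\nu)$ with $r'<1$.

In both cases, $I$ is bounded below by a positive multiple of $I_0$ on admissible measures on $A$. These have codimension one among the measures of zero mass, and $I$ is a bounded form in the norm $\sqrt{I_0}$. Hence there are constants $\alpha,c_0>0$ such that
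\be
\label{stable}
I(\nu)+\alpha({\rm Im}\,\nu_1)^2\ge c_0\,I_0(\nu)
\ee
for all measures of zero mass on $A$.

\section{Logarithmic Corrections to the Number of States}

For $\epsilon>3/8$, three powers of $N$ enter $\Omega_N$. They come from the rotational zero mode, from the remaining fluctuations of the eigenvalues, and from fixing the energy. We compute them in this order. Below, $\langle\cdot\rangle$ is the normalized average defined by Eq.~(\ref{Z}), $\simeq$ means that the ratio tends to one, and $c,C$ are positive constants independent of $N$.

The zero mode is removed by inserting
\[
\chi(U)=\Theta({\rm Re}\,\tr U)\exp[-\alpha({\rm Im}\,\tr U)^2]\ ,
\]
where $\Theta$ is the step function. For large $|\tr U|$, the average of $\chi$ over $U\to\e^{i\varphi}U$ is asymptotic to $(2\sqrt{\pi\alpha}\,|\tr U|)^{-1}$. By uniqueness of the saddle, any fixed deviation of $|\tr U|/N$ from $\rho$ has probability $O(\e^{-cN^2})$. Every uniformly bounded, rotation--invariant observable ${\cal O}$ therefore satisfies
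\be
\label{zero}
\langle\chi{\cal O}\rangle=\frac{\langle{\cal O}\rangle+o(1)}{2\sqrt{\pi\alpha}\,\rho N}\ .
\ee

With $\chi$ inserted, the empirical measure $L_N$ of the eigenvalues lies in any given neighbourhood of $\mu$ with probability $1-O(\e^{-cN^2})$. To control single eigenvalues, condition on $N-1$ of them with empirical measure $L'$ close to $\mu$. The last one has weight
\[
\exp\big\{2(N-1)[\Phi_{L'}(\theta)-\alpha\,{\rm Im}\,L'_1\,\sin\theta]+O(1)\big\}\ ,
\]
where $\Phi_{L'}$ is the potential (\ref{EL}) generated by $L'$. Outside $A$ the square bracket is below $f-c$, by upper semicontinuity. Its average over $\mu$ is $\int\Phi\,dL'$, which is arbitrarily close to $f$, and this bounds the normalization from below by Jensen's inequality. Hence all eigenvalues lie in $A$ with probability $1-O(\e^{-cN})$. Once they are restricted to $A$, the step function can be dropped, because $\mu$ is the only minimizer of $I+\alpha({\rm Im}\,\nu_1)^2$ on $A$.

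We now use a result of Borot, Guionnet and Kozlowski \cite{BGK}, the leading order of their expansion of the correlators. Consider $N$ particles on a compact interval $A$ with weight $\prod_{i<j}(\theta_i-\theta_j)^2\exp\sum_{i,j}{\cal T}(\theta_i,\theta_j)$, where ${\cal T}$ is real and is holomorphic near $A^2$. Assume that:
\begin{itemize}
\item the energy functional has a unique minimizer $\mu$, and its second variation is positive on non--zero measures of zero mass;
\item $\mu$ occupies one interval, with a density that is positive inside and vanishes exactly as a square root at the ends;
\item the equilibrium inequality is strict off the support.
\end{itemize}
Then the Stieltjes transform of $\xi_N=N(L_N-\mu)$ has mean and variance bounded in $N$, uniformly on compact subsets of $\mathbb C\setminus A$.

Section 2 verifies these hypotheses for our restricted integral. By Cauchy's formula, any kernel $K$ holomorphic near $A^2$ then obeys
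\be
\label{tight}
\mathbb E\,\Big|\iint K\,d\xi_N\,d\xi_N\Big|\le C\sup|K|\ ,
\ee
where the supremum is over a fixed complex neighbourhood.

To evaluate the integral we use Shcherbina's change of variables \cite{Shch}. Let $\psi$ be the increasing map that carries the semicircle law $\mu_{\rm sc}$ on $[-2,2]$ to $\mu$. Both densities are square roots times positive analytic functions, so $\psi$ is analytic with $\psi'>0$ on a slightly larger interval $B$. We take $A=\psi(B)$ and $\theta_i=\psi(u_i)$. The integrand becomes $\prod_{i<j}(u_i-u_j)^2\exp\sum_{i,j}K(u_i,u_j)$, where
\[
K(u,v)=\ln\frac{2\sin\frac12[\psi(u)-\psi(v)]}{u-v}
+w\big(\psi(u)-\psi(v)\big)-\alpha\sin\psi(u)\sin\psi(v)\ .
\]
The diagonal terms of the logarithm supply the Jacobian.

On $[-2,2]$ we have $\int\ln|u-v|\,d\mu_{\rm sc}(v)=u^2/4-1/2$. Eq.~(\ref{EL}) therefore gives $\int K(u,v)\,d\mu_{\rm sc}(v)=f+1/2-u^2/4$, and this extends to $B$ by analyticity. We obtain the exact identity
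\be
\sum_{i,j}K(u_i,u_j)=N^2\Big(f+\frac34\Big)-\frac N2\sum_iu_i^2+X_N\ ,
\qquad X_N=\iint K\,d\xi_N\,d\xi_N\ ,
\ee
with $\xi_N$ now written in the variable $u$. The restricted integral is thus $\e^{N^2(f+3/4)}{\cal G}_N\Lambda_N$. Here $\Lambda_N$ is the expectation, in the Gaussian unitary ensemble (GUE), of $\e^{X_N}$ on the event that all $u_i\in B$. The normalization follows from the asymptotics of the Barnes function:
\begin{align}
\label{barnes}
{\cal G}_N&=\frac1{N!}\int\frac{d^Nu}{(2\pi)^N}\prod_{i<j}(u_i-u_j)^2\,\e^{-N\sum u_i^2/2}
=\frac{\prod_{j=1}^{N-1}j!}{(2\pi)^{N/2}N^{N^2/2}}\nonumber\\
&\simeq\e^{\zeta'(-1)}\,N^{-1/12}\,\e^{-3N^2/4}\ .
\end{align}

It remains to show that $\Lambda_N$ contains no further power of $N$. In the GUE, all $u_i$ lie in $B$ with probability tending to one, and the moments of $\xi_N$ converge jointly to centred Gaussian variables \cite{Joh}. Eq.~(\ref{tight}) also holds for the GUE restricted to $B$, so $K$ can be approximated by polynomials. Hence $X_N$ converges in law to a quadratic functional $X$ of these Gaussian variables. At every continuity point $M$ of its law,
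\[
\Lambda_N\,{\rm Prob}(X_N\le M)\longrightarrow\mathbb E\,[\e^X;X\le M]\ ,
\]
where the probability refers to our restricted integral. By Eq.~(\ref{tight}) it lies between $1-C/M$ and $1$. Taking one large $M$ shows that $\Lambda_N$ is bounded. Letting $M\to\infty$ then gives $\Lambda_N\to\Lambda=\mathbb E\,\e^X\in(0,\infty)$.

The same argument shows that analytic linear statistics of $\xi_N$ have centred Gaussian limits in our model, since the limiting law is a Gaussian reweighted by the exponential of a quadratic form. Combining Eqs.~(\ref{zero}) and (\ref{barnes}), we conclude that for every $\beta<\beta_H$
\be
\label{canon}
Z_N(\beta)\simeq2\sqrt{\pi\alpha}\,\rho\Lambda\,\e^{\zeta'(-1)}\;N^{11/12}\,\e^{N^2f(\beta)}\ .
\ee

The exponent can be checked against the truncated model, for which it is implicit in \cite{Liu}. The double--scaled partition function found there has the prefactor $N^{4/3}[N^{4/3}(z_1-1)]^{-5/16}$ on the high--temperature side, and $\frac43(1-\frac5{16})=\frac{11}{12}$.

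We now fix the energy. Since the minimizer is unique, it depends continuously on $\beta$, and so does
\be
\label{eps}
\epsilon(\beta)=-f'(\beta)=-\iint\partial_\beta w\,d\mu\,d\mu\ .
\ee
As $\beta\uparrow\beta_H$, any limit of $\mu$ has $\mu_n=0$ for $n\ge2$ and $\rho\ge1/2$. Positivity of the density forces $\rho=1/2$. Since $y_Hz'(y_H)=3$, we find $\epsilon\to-\frac14\partial_\beta z_1=3/8$. As $\beta\to0$, Eq.~(\ref{flow}) shows that $\epsilon$ is unbounded. Every $\epsilon>3/8$ is therefore attained, and we choose $\beta$ accordingly in the exact formula
\be
\label{inv}
\Omega_N(\Delta)=Z_N(\beta)\,\e^{\beta\Delta}\int_{-2\pi}^{2\pi}\frac{dt}{4\pi}\,\phi_N(t)\ ,
\qquad\phi_N(t)=\e^{it\Delta}\,\frac{Z_N(\beta+it)}{Z_N(\beta)}\ .
\ee

For $t=\tau/N$ with $\tau$ fixed, Taylor's theorem gives
\[
\phi_N=\Big\langle\exp\Big[i\tau N\Big(\epsilon+\iint\partial_\beta w\,dL_NdL_N\Big)
-\frac{\tau^2}2\iint\partial_\beta^2w\,dL_NdL_N+O(N^{-1})\Big]\Big\rangle\ .
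\]
This observable is bounded and rotation invariant, so Eq.~(\ref{zero}) applies. By Eqs.~(\ref{tight}) and (\ref{eps}), the first term is $2i\tau\iint\partial_\beta w\,d\mu\,d\xi_N$ up to an error that vanishes in probability. It has a centred Gaussian limit, while the second term tends to a constant. Hence $\phi_N(\tau/N)\to\e^{-v\tau^2/2}$ for some real $v$.

The rest of the contour must also be controlled, since the fermions could in principle produce competing saddles. Define
\[
\delta(t)=z_1(\beta)-{\rm Re}\,z_1(\beta+it)=\sum_md_my^m\Big(1-\cos\frac{mt}2\Big)\ .
\]
The terms $m=2,3$ show that $\delta\ge ct^2$ for $|t|\le2\pi$. For odd $n$, ${\rm Re}\,z_n(\beta+it)\le z_n(\beta)$. For even $n$, the inequality $d_m\le d_{nm}/n^2$ gives
\[
{\rm Re}\,z_n(\beta+it)-z_n(\beta)\le\sum_md_my^{nm}\Big(1-\cos\frac{nmt}2\Big)\le\frac\delta{n^2}\ .
\]
The modulus of the integrand in Eq.~(\ref{Z}) is therefore at most its value at $t=0$ multiplied by $\exp[-\delta(|\tr U|^2-\zeta(3)N^2/8)]$. Where $|\tr U|\ge0.4N$, this factor is at most $\e^{-0.009\,\delta N^2}$.

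Where $|\tr U|\le0.4N$, we use instead $|z_n(\beta+it)|\le z(y^n)$ and $z(y^n)-1\le(z_1-1)/n^3$. By the large deviation upper bound, this region contributes at most
\[
\exp\big\{N^2[(z_1-1)(0.16+\zeta(4)-1)+o(1)]\big\}\ .
\]
Since $0.16+\zeta(4)-1<1/4$, comparison with Eq.~(\ref{flow}) yields
\be
|\phi_N(t)|\le\e^{-cN^2t^2}+C\e^{-cN^2}\qquad(|t|\le2\pi)\ .
\ee
This shows that $v>0$ and justifies dominated convergence in Eq.~(\ref{inv}). We arrive at
\be
\label{above}
\Omega_N(\Delta)\simeq\frac{Z_N(\beta)\,\e^{\beta\Delta}}{2N\sqrt{2\pi v}}
\simeq\rho\Lambda\,\e^{\zeta'(-1)}\sqrt{\frac\alpha{2v}}\;N^{-1/12}\,\e^{\cS_0}\ ,
\qquad\cS_0=N^2f+\beta\Delta\ .
\ee
The factor $1/N$ in the middle expression is the thermal correction of \cite{DMB,LNOO}. It is cancelled by the zero mode, which leaves the power in Eq.~(\ref{barnes}).

For $0<\epsilon<3/8$ the planar specific heat is infinite and a different method is needed. We make the Young diagram picture of \cite{BY} quantitative. The character expansion of Eq.~(\ref{Z}) is \cite{DG}
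\be
Z_N=\sum_\lambda\Pi_N(\lambda)\prod_iz_{\lambda_i}\ ,\qquad
\Pi_N(\lambda)=\frac{\sum_{R:\,\ell(R)\le N}\chi_R(\lambda)^2}{\sum_R\chi_R(\lambda)^2}\in[0,1]\ .
\ee
Here $\lambda$ runs over partitions, $\chi_R$ is a character of the symmetric group, and $\ell(R)$ is the number of rows of $R$. Replacing $\Pi_N$ by one gives $Z_\infty=\prod_n(1-z_n)^{-1}$, whose only singularity in $|y|\le y_H$ is a simple pole at $y_H$. We claim that this replacement changes $y_H^{2\Delta}\Omega_N(\Delta)$ by $o(1)$.

Write $\lambda=(1^m,\kappa)$, where $\kappa$ has no part equal to one. Since $z(y_H)=1$, the numbers $d_jy_H^j$ define the positive steps $j$ of a random walk, with mean $3$. The coefficient of $y^D$ in $z(y)^m$, multiplied by $y_H^D$, is the probability that the walk is at $D$ after $m$ steps. The sum of these probabilities over $m$ is at most one. The absolute values of the coefficients of $\prod_iz_{\kappa_i}$, weighted by powers of $y_H$ and summed over $\kappa$, add up to at most $\prod_{n\ge2}(1-z(y_H^n))^{-1}<\infty$. By dominated convergence, we may fix $\kappa$ and take $D=2\epsilon N^2+O(1)$.

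Choose $q$ with $2\epsilon/3<q<1/4$. The terms with $m>qN^2$ have total probability $o(1)$, by the law of large numbers. For $m\le qN^2$, the Murnaghan--Nakayama rule gives $|\chi_R(\lambda)|\le|\kappa|!\sum_{R'}\dim R'$, where $R'$ is obtained by removing $|\kappa|$ boxes from $R$. The number of $R'$ for each $R$, and of $R$ for each $R'$, is polynomially bounded in $N$. Hence
\[
1-\Pi_N(\lambda)\le N^C\sum_{R'\vdash m,\ \ell(R')>N-|\kappa|}\frac{(\dim R')^2}{m!}\ .
\]
The sum is the probability that a random permutation of $m$ objects has a decreasing subsequence longer than $N-|\kappa|$, and it increases with $m$. For any fixed $x>2$, the probability of a length above $x\sqrt m$ is exponentially small in $\sqrt m$ \cite{DZ}. Since $2\sqrt q<1$, the right--hand side tends to zero uniformly. This proves the claim, and the residue of $Z_\infty$ gives
\be
\label{below}
\Omega_N(\Delta)\simeq\frac13\prod_{n\ge2}\frac1{1-z_n(\beta_H)}\;\e^{\cS_0}\ ,
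\qquad\cS_0=\beta_H\Delta\ .
\ee

For $SU(N)$, the partition function is multiplied by $\exp(-\sum_nz_n/n)$. This factor is independent of $N$ and is analytic and non--zero for $|y|<1$. By dominated convergence it changes only the constants in Eqs.~(\ref{above}) and (\ref{below}). This completes the proof of Eq.~(\ref{main}).

\section{The Corrected Cardy--Verlinde Formula}

On a sphere of radius $a$, the energy is $E_4=\Delta/a$. We take the temperature to be the planar one, $T=1/(\beta a)$, with $\beta=\beta_H$ for $\epsilon<3/8$. The pressure is one third of the energy density, so Verlinde's Casimir energy is
\be
E_C=4E_4-3T\cS\ .
\ee
We write the CV expression as
\be
\cS_*=\frac{2\pi a}3\,\eta\,\sqrt{|E_C(2E_4-E_C)|}\ ,
\ee
where $\eta$ is fixed by requiring $\cS_*=\cS_0$ in the planar limit. Any energies at which the planar square root vanishes are excluded. For the AdS black hole, $\eta=1$ \cite{EV}. Free theories are known not to obey the formula with this normalization \cite{KL}, and for them $\eta$ is a function of $\epsilon$ alone, determined by $f$. For example, $\eta=3\beta_H/2\pi$ when $\epsilon<3/8$.

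The remaining algebra follows \cite{LNOO}. The correction (\ref{gamma}) shifts $E_C$ by $3\gamma T\ln\cS_0+O(1)$ at fixed $E_4$. Expanding the square root, and using $3T\cS_0\simeq4E_4-E_C$, we find
\[
\cS_*=\cS_0+\gamma\,\frac{(4E_4-E_C)(E_4-E_C)}{E_C(2E_4-E_C)}\ln\cS_0+O(1)\ .
\]
Eliminating $\cS_0$ gives
\be
\label{CV}
\cS=\cS_*-\gamma\,\frac{E_4(4E_4-3E_C)}{E_C(2E_4-E_C)}\,\ln\cS_*+O(1)\ .
\ee
The formula of \cite{LNOO} is the case $\gamma=1/2$, $\eta=1$. For the free theory, with $\cS=\ln\Omega_N$, Section 3 establishes Eq.~(\ref{CV}) with
\be
\gamma=0\quad(0<\epsilon<3/8)\ ,\qquad\gamma=\frac1{24}\quad(\epsilon>3/8)\ ,
\ee
and no logarithm of $N$ is left in the remainder.

At large, fixed 't~Hooft coupling we cannot count the states, but the same three contributions can be examined for the large Schwarzschild--AdS black hole. Its Euclidean section contains a disc, on which the two--form potential has $N$ degenerate values of its period. This multiplies the partition function by $N$ \cite{AW,CE} and is the counterpart of Eq.~(\ref{zero}). Fixing the energy in the Gaussian approximation again gives $1/N$. The non--zero modes of a five--dimensional field give no logarithm, because the relevant heat kernel coefficient vanishes in odd dimensions \cite{Sen}.

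Suppose that the saddle has no other zero modes, and that the sums over Kaluza--Klein and string states generate no $\ln N$. For the supersymmetric saddle, these assumptions reproduce the field theory result \cite{index,CE}. They imply that the entropy in an energy window of fixed width has
\be
\label{strong}
\gamma=0\ ,\qquad\cS=\frac{2\pi a}3\sqrt{E_C(2E_4-E_C)}+O(1)\ ,
\ee
apart from planar string corrections to $\eta$. Unlike Eq.~(\ref{main}), this statement is conditional.

\section{Consequences for the Brane Cosmology}

We now consider a brane universe filled with the CFT, neglecting the trace anomaly as in \cite{SV,LNOO}. All energy levels scale as $1/a$, so $\Delta$ and $\cS$ are constant during the expansion. In the bulk, this is the constancy of the black hole mass. Let $\Delta_0(\cS)$ be the inverse of the planar entropy function. Inverting Eq.~(\ref{gamma}) and substituting into the Friedmann equation of the closed universe gives
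\be
\label{FRW}
H^2=-\frac1{a^2}+\frac{8\pi G_4}{3W_3a^4}
\Big[\Delta_0(\cS)+\frac\gamma\beta\ln\cS+O(1)\Big]\ ,
\ee
where $W_3=2\pi^2$ and $G_4$ is the four--dimensional Newton constant. This holds at every value of the scale factor, and the bracket is independent of $a$.

The correction obtained in \cite{LNOO} at horizon crossing was extended there to other times by replacing the horizon radius with $a$. This produces a term proportional to $-a^{-3}\ln a$, which is responsible for the bounce found in that work. A conserved energy density $\varrho$, however, has $\varrho-3p=a^{-3}d(a^4\varrho)/da$. Such a term therefore cannot come from a traceless stress tensor.

The scaling argument applies to any compact spatial section and any $\gamma$. For positive energy, $\dot a^2+k/2$ is a positive multiple of $a^{-2}$, where $k=2,0,-2$ labels the spatial curvature. The possibilities are as follows:
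\begin{itemize}
\item $k=2$: The brane recollapses. At fixed entropy, the logarithm changes its maximal radius by the relative amount $\gamma\ln\cS/(2\beta\Delta_0)$.
\item $k=0,-2$: The Hubble parameter never vanishes, so there is neither a recollapse nor a bounce.
\end{itemize}

\section{Discussion}

We have counted the states of free ${\cal N}=4$ Yang--Mills theory at all energies $\epsilon N^2$ with $\epsilon\ne3/8$ and obtained the complete logarithmic term in its CV formula. In the deconfined range, the coefficient of $\ln N$ in the entropy is the sum of $-1$ from thermal fluctuations, $+1$ from the centre of the gauge group and $-1/12$ from the remaining modes of the holonomy. The point $\epsilon=3/8$ is not covered. There we expect a Tracy--Widom crossover, related to the double scaling limit of \cite{Liu}.

The factor $N$ also affects the Hawking--Page transition. At leading order this occurs at $\beta=2\pi/3$, where the black hole action $I_{\rm BH}$ vanishes and $dI_{\rm BH}/d\beta=\Delta=3N^2/2$. Thermal AdS has a partition function of order one. Under the assumptions of Section 4, the two saddles contribute equally when $I_{\rm BH}=\ln N+O(1)$, so the transition is displaced by
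\be
\delta\beta=\frac{2\ln N}{3N^2}+O(N^{-2})\ .
\ee

Finally, the proved value $\gamma=1/24$ differs from the conditional value $\gamma=0$ at strong coupling. The centre accounts for the whole logarithm of the superconformal index, but Eq.~(\ref{canon}) shows that it does not do so for the thermal partition function at zero coupling. The exponent $-1/12$ depended only on the saddle being a single stable arc with square--root edges, so we expect it to survive weak interactions. If it does, then either it changes at a finite coupling, which would indicate a large--$N$ transition inside the deconfined phase, or the string one--loop amplitude contains a term $-\frac1{12}\ln N$ that five--dimensional fields do not supply. A direct bulk computation would distinguish these alternatives.

\end{document}
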